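\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\dw}{\mathbin{\dot\wedge}}
\newcommand{\res}{\mathbin{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}}
\DeclareMathOperator{\dist}{dist}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\par\medskip}

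\begin{document}

\title{A Short Proof of Concentration Compactness for\\
Coulomb-Yang-Mills-Higgs Minimizers,\\ and the Limit of their Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it T.~Rivi\`ere has studied the large mass limit of the $SU(2)$ Yang-Mills-Higgs Lagrangian on the 3-ball, with the squared $L^2$ norm of the connection added. We give a short proof of his concentration compactness theorem, at full strength and for a wider range of parameters: minimizers converge to a harmonic map into $\Sp^2$, strongly outside a closed rectifiable set of finite length. A calibration first shows that the Yang-Mills-Higgs part of the energy tends to zero. An explicit competitor and one Bochner inequality then give the uniform estimates. The companion statement, that the minimal energy tends to the minimal Brezis-Coron-Lieb relaxed energy, is false as stated. We give a counterexample and prove the correct formula, in which singularities may be connected to the boundary. The original value is recovered under an additional boundary condition on the connection.}

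\section{Introduction}

Let $\B$ be the unit ball of $\R^3$ and let $\phi:\p\B\to\Sp^2$ have degree zero. R.~Hardt and F.H.~Lin \cite{HL} found that the infimum of the Dirichlet energy over smooth $\Sp^2$-valued extensions of $\phi$ can exceed its minimum over the Sobolev class $W^{1,2}_\phi(\B,\Sp^2)$. The gap is explained by the {\it minimal connection} of H.~Brezis, J.-M.~Coron and E.~Lieb \cite{BCL}. Let $\om$ be the area form of $\Sp^2$. For $u\in W^{1,2}_\phi(\B,\Sp^2)$ and Lipschitz $\xi$, set
\[
T_u(\xi):=\frac1{4\pi}\Big(\int_\B d\xi\wedge u^*\om-\int_{\p\B}\xi\,\phi^*\om\Big),\qquad
L_\phi(u):=\sup\{T_u(\xi)\ ;\ \|d\xi\|_\infty\le1\}.
\]
The {\it relaxed energy} $\frac12\int|du|^2+4\pi L_\phi(u)$ of \cite{BBC,GMS} has no such gap. We shall also need the minimal connection {\it relative to the boundary},
\[
L_0(u):=\sup\{T_u(\xi)\ ;\ \|d\xi\|_\infty\le1,\ \xi=0\mbox{ on }\p\B\}\le L_\phi(u),
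\]
and the two infima over $W^{1,2}_\phi(\B,\Sp^2)$
\[
m_0:=\inf\Big\{\frac18\int_\B|du|^2+\pi L_0(u)\Big\}\ \le\
m_\phi:=\inf\Big\{\frac18\int_\B|du|^2+\pi L_\phi(u)\Big\}.
\]

In \cite{Riv}, T.~Rivi\`ere introduced a gauge theoretic approximation of the relaxed problem. For an $\mathfrak{su}(2)$-valued function $u$ and an $\mathfrak{su}(2)$-valued one form $A$, write $d_Au=du+[A,u]$, $F_A=dA+A\wedge A$ and
\[
y:=\frac{|d_Au|^2}{\ep}+\ep|F_A|^2+\frac{\la}{2\ep^3}(1-|u|^2)^2,\qquad e:=|A|^2+\mu\,y .
\]
His {\it Coulomb-Yang-Mills-Higgs} Lagrangian is\footnote{This is the normalisation of \cite[Section 2]{Riv}. The one in the introduction of \cite{Riv} amounts to doubling $\mu$, and is covered by our results as well.}
\[
CYMH^{\la,\mu}_\ep(u,A):=\frac12\int_\B e\ dx^3 .
\]
A map $g\in W^{1,2}(\B,SU(2))$ acts by $(u,A)^g=(u^g,A^g):=(g^{-1}ug,\ g^{-1}Ag+g^{-1}dg)$. This action preserves $y$ but not $|A|^2$. As in \cite{Riv}, $\E_\phi$ is the set of pairs $(u,A)\in W^{1,3/2}\times L^2$ such that $d_Au$ and $F_A$ are in $L^2$, $A$ is locally gauge equivalent to a $W^{1,2}$ connection, and $u$ has trace $\phi$.

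Two theorems of \cite{Riv} describe the limit $\ep\to0$ for fixed $\la$ and $\mu$. The first one, \cite[Theorem 1.1]{Riv}, asserts that the minimum over $\E_\phi$ tends to $m_\phi$ when $1\le\la\le\mu$ and $\la\mu$ exceeds a constant $\Lambda_\phi$. It cannot be proved in that form.

\begin{Prop}\label{pr-cex}{\bf [A counterexample]}
For every $\sigma>0$ there is $\phi\in C^\infty(\p\B,\Sp^2)$ of degree zero such that $m_\phi\ge2\pi-\sigma$, while $\min_{\E_\phi}CYMH_\ep^{\la,\mu}\le\sigma$ for all $\ep,\la,\mu>0$.
\end{Prop}

One can repair the statement by changing either the limit or the boundary condition. In both cases the threshold on the coupling is independent of $\phi$.

\begin{Th}\label{th-en}{\bf [Limit of the minimal energy]}
Let $\phi\in C^2(\p\B,\Sp^2)$ have degree zero, and let $\la>0$ and $\mu>1/2$.
\begin{itemize}
\item[i)] One has $\lim_{\ep\to0}\min_{\E_\phi}CYMH^{\la,\mu}_\ep=m_0$. If $(u^k,A^k)$ are minimizers for $\ep_k\to0$, their Yang-Mills-Higgs densities satisfy
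\begin{equation}\label{y0}
\int_\B y_k\ dx^3\longrightarrow0 .
\end{equation}
Along a subsequence, $u^k\rightharpoonup u^\infty$ in $W^{1,2}$ and $A^k\rightharpoonup-\frac14[u^\infty,du^\infty]$ in $L^2$, where $u^\infty$ achieves $m_0$.
\item[ii)] Let $\E'_\phi$ be the set of pairs of class $C^1$ on $\ov\B$ such that $u=\phi$ on $\p\B$ and $\iota_{\p\B}^*d_Au=0$. Then $\lim_{\ep\to0}\inf_{\E'_\phi}CYMH^{\la,\mu}_\ep=m_\phi$.
\end{itemize}
\end{Th}

The second one, \cite[Theorem 1.2]{Riv}, carries most of the analysis of that paper. It is stated there for $\la,\mu\ge1$, with $\Ha\res K$ locally finite. We prove it in full.

\begin{Th}\label{th-cc}{\bf [Concentration compactness]}
Let $\phi\in C^2(\p\B,\Sp^2)$ have degree zero, let $\la>0$, $\mu>1/2$ and $\ep_k\to0$, and let $(u^k,A^k)$ minimize $CYMH^{\la,\mu}_{\ep_k}$ in $\E_\phi$. There are a weakly harmonic map $u^\infty\in W^{1,2}_\phi(\B,\Sp^2)$, a relatively closed $1$-rectifiable set $K\subset\B$ with $\Ha(K)<\infty$, and a positive $f\in L^1(\Ha\res K)$ such that $u^\infty\in C^\infty(\B\setminus K)$ and, along a subsequence,
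\begin{align*}
A^k&\longrightarrow-\frac14[u^\infty,du^\infty]&&\mbox{in }L^\infty_{loc}(\B\setminus K),\\
e_k\,dx^3&\rightharpoonup\frac14|du^\infty|^2\,dx^3+f\,\Ha\res K&&\mbox{as Radon measures in }\B .
\end{align*}
\end{Th}

\begin{Rm}
The lower bound in \cite[Section 4.8]{Riv} rests on the fact that $\hat u^*\om$ is closed in the open ball, where $\hat u=u/|u|$. This gives $L_0(\hat u)=0$. It does not give $L_\phi(\hat u)=0$, because $\hat u$ may have singularities of nonzero degree on $\p\B$. By Theorem~\ref{th-en}, the formula of \cite[Theorem 1.1]{Riv} holds exactly when $m_0=m_\phi$, and then $\Lambda_\phi=1$ works. The regime $\mu=\tau/\ep$ of \cite{Riv} is not considered here.
\end{Rm}

The main simplification comes from proving the energy statement first. We combine the convexity argument by which F.~Bethuel, H.~Brezis and J.-M.~Coron \cite{BBC} prove lower semicontinuity of the relaxed energy with the Bogomolny bound on the 3-form $d(u\cdot F_A)$; see \cite{JT}, and \cite{PPS} for the role of this form in large mass limits. No regularity is needed. The resulting limit (\ref{y0}) excludes monopoles in the interior, identifies the diffuse part of the limit measure, and restores the monotonicity formula for that measure. M.~Giaquinta, M.-C.~Hong and H.~Yin \cite{GHY} exploit the vanishing of a regularising term in a similar way, for another approximation of the relaxed energy. Rectifiability then follows from Preiss's theorem, as for the defect measures of F.H.~Lin \cite{Lin}.

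It remains to prove $\delta$-regularity uniformly in $\ep$. From \cite{Riv} we keep the gradient bound at scale $\ep$, and the idea of using an epiperimetric inequality above the scale $\sqrt\ep$ and Uhlenbeck's gauge below it. The competitor of \cite{Riv} is built from a harmonic map extension, obtained by a continuity method, and from several auxiliary boundary value problems. Ours is a linear cut-off in a gauge where $u$ has constant direction. We then observe that, in the Bochner formula for the {\it full} density $e$, the singular terms add up to a square. The resulting inequality, similar to that of Y.~Chen and M.~Struwe \cite{CS}, replaces the separate study of transverse and longitudinal components, the Lorentz space estimates and the theory of antisymmetric potentials. The everywhere regularity of minimizers \cite[Section 3]{Riv} is not needed either. No result of \cite{Riv} is assumed.

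\medskip
\noindent{\bf Organisation of the paper.} Section 2 contains the identities and the classical results that we use. Proposition~\ref{pr-cex} and Theorem~\ref{th-en} are proved in Section 3, $\delta$-regularity in Section 4, and Theorem~\ref{th-cc} in Section 5. Two elementary lemmas are in the appendix.

\section{Preliminaries}

\subsection{Notation and Fundamental Identities}

We identify $SU(2)$ with the unit quaternions $\Sp^3$ and $\mathfrak{su}(2)$ with $\Im m\,\mathbb H=\R^3$. Thus $[a,b]=2\,a\times b$ and $a\cdot[b,c]=[a,b]\cdot c$. We have $(A\wedge A)(X,Y)=[A(X),A(Y)]$, and $\dw$ is the wedge product combined with the scalar product. We assume $\ep<1$ in all asymptotic statements. Constants $C$ depend at most on $\la$ and $\mu$.

If $(u,A)=(v,B)^g$, then
\begin{equation}\label{gauge}
gAg^{-1}=dg\,g^{-1}+B .
\end{equation}
For $\Sp^2$-valued $u$ let $\Gamma(u):=-\frac14[u,du]=-\frac12u\times du$. The equation $d_Au=0$ is equivalent to $A=\Gamma(u)+\eta\,u$ for a real one form $\eta$. In that case
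\begin{equation}\label{par}
|A|^2=\tfrac14|du|^2+|\eta|^2,\qquad u\cdot(A\wedge A)=\tfrac12\,u^*\om .
\end{equation}
If $n,n'\in\Sp^2$ are not antipodal, then $n(1-nn')=n+n'=(1-nn')n'$. Hence
\begin{equation}\label{rot}
n^g=n'\qquad\mbox{for}\quad g=(1-nn')/|1-nn'| .
\end{equation}

Let $(u,A)\in\E_\phi$ with $|u|\le1$, so that $du=d_Au-[A,u]\in L^2$. Since $[A,u]\dw A=-2\,u\cdot(A\wedge A)$, the Leibniz rule and the Bianchi identity give, in the sense of distributions,
\begin{equation}\label{id}
d(u\cdot A)=u\cdot(A\wedge A)+d_Au\dw A+u\cdot F_A,\qquad d(u\cdot F_A)=d_Au\dw F_A .
\end{equation}
The first identity only requires $u\in W^{1,2}\cap L^\infty$, $A\in L^2$ and $dA\in L^1$, as one sees by mollifying $u$. The second one is gauge invariant, so it can be checked in a local $W^{1,2}$ gauge.

\subsection{Classical Results}

Besides standard elliptic theory and measure theory, we use the following.

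\begin{itemize}
\item[(U)] {\it Coulomb gauges} \cite{Uh}. There is $\kappa>0$ with the following property. If $(u,A)\in\E_\phi$, $\B_r(x)\Subset\B$ and $r\int_{\B_r(x)}|F_A|^2\le\kappa$, then on $\B_r(x)$ one has $(u,A)=(v,B)^g$ with $g\in W^{1,2}$, $d^*B=0$ and $\|B\|_{L^6}+\|\nabla B\|_{L^2}\le C\|F_A\|_{L^2}$.

The theorem is stated in \cite{Uh} for $W^{1,2}$ connections. It applies here because the transition maps between local $W^{1,2}$ gauges are in $W^{2,2}\subset C^0$ by (\ref{gauge}), and bundles over a ball are trivial. So $A$ has a $W^{1,2}$ gauge on every ball compactly contained in $\B$.

\item[(R)] {\it Relaxation and density} \cite{BBC,BZ}. Let $\psi\in C^\infty(\p\B,\Sp^2)$ have degree zero. Then $m_\psi$ is the infimum of $\frac18\int|dv|^2$ over smooth extensions $v:\ov\B\to\Sp^2$ of $\psi$. Moreover, maps which are smooth outside finitely many interior points are dense in $W^{1,2}_\psi(\B,\Sp^2)$. For such a map $u$, Stokes' formula shows that $T_u$ is a finite sum $\sum_i(\delta_{a_i}-\delta_{b_i})$.

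\item[(D)] {\it Duality} \cite[Section IV]{BCL}. For points $a_1,b_1,\dots,a_N,b_N$ of a metric space with distance $D$, the minimum of $\sum_iD(a_i,b_{\sigma(i)})$ over permutations $\sigma$ equals the maximum of $\sum_i(\xi(a_i)-\xi(b_i))$ over $1$-Lipschitz functions $\xi$.

\item[(P)] {\it Rectifiability} \cite{Pr}, in dimension one only. If a Radon measure $\nu$ on $\R^3$ satisfies $0<\lim_{r\to0}\nu(\B_r(x))/r<\infty$ for $\nu$-a.e.\ $x$, then $\nu=f\,\Ha\res K'$ for a Borel function $f$ and a countably $1$-rectifiable set $K'$.
\end{itemize}

\subsection{Minimizers and the Coulomb-Yang-Mills-Higgs System}

Replacing $u$ by $u/\max(1,|u|)$ does not increase $|d_Au|$, and it strictly decreases the potential where $|u|>1$. We may therefore always assume $|u|\le1$, and minimizers satisfy this bound.

Minimizers exist by the direct method. A truncated minimizing sequence is bounded in $W^{1,2}\times L^2$. On small balls the fields $g$ and $B$ given by (U) are bounded in $W^{1,2}$. Hence $d_Au$ and $F_A$ pass to the weak limit, which lies in $\E_\phi$.

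Write a minimizer locally as $(v,B)^g$ with $B\in W^{1,2}$. Varying $v$ and $B$ with $g$ fixed gives
\begin{equation}\label{EL}
d_B^*d_Bv=\frac{\la}{\ep^2}(1-|v|^2)\,v,\qquad
\mu\ep\,d_B^*F_B+\frac\mu\ep[v,d_Bv]+gAg^{-1}=0 .
\end{equation}
Varying by compactly supported gauge transformations gives $d^*A=0$.

\subsection{A Bochner-Weitzenb\"ock Inequality for the Full Energy Density}

\begin{Lm}\label{lm-boch}
On an open set where a minimizer is smooth and $|u|\ge1/2$, one has
\begin{align}
-\Delta e&\le C\,\big(|A|^2+|d_Au|^2+\min(e,|F_A|)\big)\,e,\label{boch}\\
-\mu\ep\,\Delta|F_A|^2+|F_A|^2&\le C\,e^2.\label{bochF}
\end{align}
\end{Lm}

\begin{pf}{Lemma~\ref{lm-boch}}
Put $P=d_Au$, $F=F_A$, $w=\la\ep^{-2}(1-|u|^2)$ and $J=A+\frac\mu\ep[u,P]$. Then
\[
d_A^*P=wu,\qquad d_AP=[F,u],\qquad \mu\ep\,d_A^*F=-J,\qquad d_AF=0,\qquad d^*A=0 .
\]
For an $\mathfrak{su}(2)$-valued form $\sigma$, the Weitzenb\"ock formula gives
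\[
\tfrac12\Delta|\sigma|^2\ge-\sigma\cdot(d_Ad_A^*+d_A^*d_A)\sigma-C|F||\sigma|^2 .
\]
We have $P\cdot d_A(wu)=w|P|^2-2\la\ep^{-2}|u\cdot P|^2$ and $P\cdot d_A^*[F,u]=d_A^*F\cdot[u,P]+O(|F||P|^2)$. Therefore
\begin{equation}\label{b1}
\frac12\Delta\Big(\frac\mu\ep|P|^2\Big)\ge\frac1{\mu\ep}\,J\cdot\frac\mu\ep[u,P]-\frac\mu\ep\,w|P|^2-Ce|F| .
\end{equation}
Next, $-\Delta A=d^*dA=d_A^*F+O(|A||\nabla A|+|A|^3)$. Absorbing $|A|^2|\nabla A|$ with the term $|\nabla A|^2$, we get
\begin{equation}\label{b2}
\frac12\Delta|A|^2=|\nabla A|^2+A\cdot\Delta A\ge\frac1{\mu\ep}\,J\cdot A-C|A|^4 .
\end{equation}
For the curvature, $d_AJ=F+A\wedge A+\frac\mu\ep\big(2P\wedge P+[u,[F,u]]\big)$ and $F\cdot[u,[F,u]]=|[F,u]|^2$. Hence
\begin{equation}\label{b3}
\frac12\Delta\big(\mu\ep|F|^2\big)\ge F\cdot d_AJ-C\mu\ep|F|^3\ge|F|^2-Ce|F| ,
\end{equation}
which implies (\ref{bochF}). Finally $\Delta(1-|u|^2)=2w|u|^2-2|P|^2$, so
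\begin{equation}\label{b4}
\frac12\Delta\Big(\frac{\la\mu}{2\ep^3}(1-|u|^2)^2\Big)\ge\frac\mu\ep\big(w^2|u|^2-w|P|^2\big).
\end{equation}
The sum of (\ref{b1})--(\ref{b4}) is
\[
\frac12\Delta e\ge\frac{|J|^2}{\mu\ep}+\frac\mu\ep\big(w^2|u|^2-2w|P|^2\big)+\big(|F|^2-Ce|F|\big)-C|A|^4 .
\]
The second term is at least $-4\frac\mu\ep|P|^4\ge-4|P|^2e$. The third is at least $-Ce\min(e,|F|)$, with a larger $C$.
\end{pf}

\section{The Asymptotic Value of the Minimal Energy}

\subsection{The Lower Bound by Calibration}

\begin{Lm}\label{lm-low}
Let $\ep_k\to0$, and let $(u^k,A^k)\in\E_\phi$ have bounded energy and satisfy $|u^k|\le1$. Along a subsequence, $u^k\rightharpoonup u\in W^{1,2}_\phi(\B,\Sp^2)$, $A^k\rightharpoonup A=\Gamma(u)+\eta\,u$ in $L^2$, and
\[
\liminf_{k\to\infty}\frac12\int_\B\Big(|A^k|^2+\frac{y_k}2\Big)\ge\frac18\int_\B|du|^2+\pi L_0(u)+\frac12\int_\B|\eta|^2 .
\]
If the pairs are truncations of elements of $\E'_\phi$, then $L_0$ can be replaced by $L_\phi$.
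\end{Lm}

\begin{pf}{Lemma~\ref{lm-low}}
The sequence is bounded in $W^{1,2}\times L^2$, while $d_{A^k}u^k$ and $1-|u^k|^2$ tend to $0$ in $L^2$. So a weak limit satisfies $|u|=1$ and $d_Au=0$. We may assume that $u^k\to u$ almost everywhere.

Let $\|d\xi\|_\infty\le1$ and $\xi=0$ on $\p\B$, so that $|\xi|\le1$. By (\ref{id}),
\begin{equation}\label{cal}
\int_\B d\xi\wedge\big(u^k\cdot(A^k\wedge A^k)+d_{A^k}u^k\dw A^k\big)=\int_\B\xi\ d_{A^k}u^k\dw F_{A^k}\le\frac12\int_\B y_k .
\end{equation}
The term $d_{A^k}u^k\dw A^k$ tends to $0$ in $L^1$. Therefore
\[
\int_\B\Big(|A^k|^2+\frac{y_k}2\Big)\ge Q_k(A^k)-o(1),\qquad
Q_k(Z):=\int_\B|Z|^2\,dx^3+\int_\B d\xi\wedge u^k\cdot(Z\wedge Z).
\]
The quadratic form $Q_k$ is nonnegative, because $|[Z(X),Z(Y)]|\le|Z|^2$ for orthonormal $X,Y$. Thus $Q_k(A^k)\ge2Q_k(A^k,A)-Q_k(A)$. The coefficients of $Q_k$ converge boundedly almost everywhere, so the right-hand side converges. By (\ref{par}) its limit is
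\[
\int_\B\Big(\frac14|du|^2+|\eta|^2\Big)+\frac12\int_\B d\xi\wedge u^*\om .
\]
It remains to take the supremum over $\xi$.

In the case of $\E'_\phi$, take any $\xi$ with $\|d\xi\|_\infty\le1$. Since $\deg\phi=0$ we can normalise $\xi(0)=0$, and again $|\xi|\le1$. By the boundary condition and (\ref{par}), the 2-form $d(u^k\cdot A^k)-u^k\cdot F_{A^k}$, which is the one in parentheses in (\ref{cal}), restricts to $\frac12\phi^*\om$ on $\p\B$. Stokes' formula thus gives (\ref{cal}) with $\frac12\int_{\p\B}\xi\,\phi^*\om$ subtracted from the left-hand side. The rest is unchanged.
\end{pf}

\subsection{Creating Degree on the Boundary by a Gauge Transformation}

\begin{Lm}\label{lm-bub}
Let $\psi\in C^\infty(\p\B,\Sp^2)$ be constant near $p\in\p\B$, and fix a sign $\pm$. There are maps $g_r\in W^{1,2}(\B,\Sp^3)$, equal to $1$ outside neighbourhoods shrinking to $p$, such that $\psi^{g_r}$ is smooth and, as $r\to0$,
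\[
g_r\to1\ \mbox{ in }W^{1,2},\qquad(\psi^{g_r})^*\om\rightharpoonup\psi^*\om\pm4\pi\,\delta_p\ \mbox{ as measures}.
\]
\end{Lm}

\begin{pf}{Lemma~\ref{lm-bub}}
Let $n=\psi(p)$. Take a smooth chart $\Phi$ near $p$, with values in $\Im m\,\mathbb H$, which sends $p$ to $0$ and $\p\B$ into $n^\perp$. Let $\theta$ be smooth and nonincreasing, equal to $\pi/2$ near $0$ and to $0$ on $[1,\infty)$. Set
\[
g_r:=\cos\theta_r+\sin\theta_r\ \Phi/|\Phi|,\qquad\theta_r:=\theta(|\Phi|/r).
\]
Then $|dg_r|=O(1/|\Phi|)$, so $\int|dg_r|^2=O(r)$. On $\p\B$ the quaternions $\Phi$ and $n$ anticommute. Hence, near $p$,
\[
\psi^{g_r}=n\,g_r^2=\cos2\theta_r\ n+\sin2\theta_r\ n\times\Phi/|\Phi| .
\]
This map equals $-n$ around $p$, so it is smooth. On the disc $\{|\Phi|<r\}$ it covers $\Sp^2$ once, and its Jacobian does not change sign. A reflection of the chart reverses that sign.
\end{pf}

\begin{pf}{Proposition~\ref{pr-cex}}
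Apply the lemma to $\psi\equiv\bi$, with sign $+$ at a point $p$ and sign $-$ at $-p$. Let $g$ be the product of the two gauge transformations and let $\phi:=\bi^g|_{\p\B}$. This is a smooth map of degree zero, of the type considered in \cite{HL}. The pair $(\bi,0)^g$ belongs to $\E_\phi$ and has $y\equiv0$. Its energy is $\frac12\int|dg|^2=O(r)$, whatever $\ep,\la,\mu$ are.

Now take $\xi(x)=-p\cdot x$. Since $|u^*\om|\le\frac12|du|^2$, every $u\in W^{1,2}_\phi(\B,\Sp^2)$ satisfies
\[
\frac18\int_\B|du|^2+\pi L_\phi(u)\ge-\frac14\int_{\p\B}\xi\,\phi^*\om .
\]
The right-hand side tends to $2\pi$ as $r\to0$.
\end{pf}

\subsection{The Upper Bound}

\begin{Lm}\label{lm-up}
One has $\limsup_{\ep\to0}\min_{\E_\phi}CYMH_\ep^{\la,\mu}\le m_0$ and $\limsup_{\ep\to0}\inf_{\E'_\phi}CYMH_\ep^{\la,\mu}\le m_\phi$.
\end{Lm}

\begin{pf}{Lemma~\ref{lm-up}}
Write $\|T\|:=\sup\{T(\xi);\ \|d\xi\|_\infty\le1\}$, and $\|T\|_0$ for the same supremum restricted to $\xi=0$ on $\p\B$. Fix $u\in W^{1,2}_\phi(\B,\Sp^2)$. Fix also a finite sum $S=\sum_j\pm\delta_{p_j}$ with $S(1)=0$, where the $p_j\in\p\B$ are distinct.

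Approximate $\phi$, uniformly and in $W^{1,2}(\p\B)$, by smooth maps $\psi$ which are constant near each $p_j$. Let $\zeta$ be a smooth function vanishing near $0$, with $\zeta(1)=1$, and put
\[
h(x):=1-\tfrac12\,\zeta(|x|)\,(1+\phi\psi)(x/|x|) .
\]
Then $h/|h|\in C^2(\ov\B,\Sp^3)$ carries $\phi$ to $\psi$ by (\ref{rot}). It tends to $1$ in $W^{1,2}$, because $1+\phi\psi=\phi(\psi-\phi)$. We follow it by Lemma~\ref{lm-bub} at each $p_j$. This yields $g_n\to1$ in $W^{1,2}$ such that $\psi_n:=\phi^{g_n}$ is smooth, has degree zero, and $\psi_n^*\om\rightharpoonup\phi^*\om+4\pi S$. Since $u^{g_n}\to u$ in $W^{1,2}$,
\begin{equation}\label{Tn}
\|T_{u^{g_n}}-(T_u-S)\|\to0,\qquad\mbox{hence}\qquad
\limsup_{n\to\infty}m_{\psi_n}\le\frac18\int_\B|du|^2+\pi\|T_u-S\| .
\end{equation}

Let $v$ be a smooth $\Sp^2$-valued extension of $\psi_n$. The pair $(v,\Gamma(v))^{g_n^{-1}}$ lies in $\E_\phi$. It satisfies $y=\ep|F_{\Gamma(v)}|^2$ and $\|A\|_{L^2}\le\frac12\|dv\|_{L^2}+\|dg_n\|_{L^2}$. Let $\ep\to0$, then optimise $v$ using (R), and then let $n\to\infty$. We obtain
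\begin{equation}\label{upS}
\limsup_{\ep\to0}\min_{\E_\phi}CYMH_\ep^{\la,\mu}\le\frac18\int_\B|du|^2+\pi\|T_u-S\| .
\end{equation}
When $S=0$ the test pairs lie in $\E'_\phi$. This proves the second claim.

For the first claim it suffices to show that $\inf_S\|T-S\|\le\|T\|_0$ for $T=T_u$. Both sides are continuous in $T$ with respect to $\|\cdot\|$. By (\ref{Tn}) with $S=0$ and by (R), we may thus assume $T=\sum_i(\delta_{a_i}-\delta_{b_i})$. Apply (D) to $\ov\B$ with its boundary collapsed to a point, that is, with
\[
D(a,b)=\min\big\{|a-b|,\ \dist(a,\p\B)+\dist(b,\p\B)\big\}.
\]
A $1$-Lipschitz function for $D$ is $1$-Lipschitz on $\ov\B$ and constant on $\p\B$. So, after relabelling, $\sum_iD(a_i,b_i)\le\|T\|_0$. Whenever $D(a_i,b_i)<|a_i-b_i|$, include $\delta_{a_i'}-\delta_{b_i'}$ in $S$, where $a_i'$ and $b_i'$ are boundary points nearest to $a_i$ and $b_i$. Then $\|T-S\|\le\sum_iD(a_i,b_i)$. An arbitrarily small displacement makes the points of $S$ distinct.
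\end{pf}

\begin{pf}{Theorem~\ref{th-en}}
Take minimizers for any sequence $\ep_k\to0$. Along a subsequence, Lemmas~\ref{lm-low} and~\ref{lm-up} give
\[
m_0\ge\limsup_{k\to\infty}\frac12\int_\B e_k\ge\frac18\int_\B|du|^2+\pi L_0(u)+\frac12\int_\B|\eta|^2
+\frac{2\mu-1}4\limsup_{k\to\infty}\int_\B y_k .
\]
The first two terms on the right add up to at least $m_0$. Hence equality holds throughout, $u$ achieves $m_0$, $\eta=0$ and $\int y_k\to0$. This applies to every subsequence, which proves i). Part ii) follows from the statements on $\E'_\phi$ in the same two lemmas.
\end{pf}

\section{The $\delta$-Regularity Independent of $\ep$}

In this section $(u,A)=(u^k,A^k)$ and $\ep=\ep_k$ are as in Theorem~\ref{th-cc}.

\subsection{Estimates at the Scale $\ep$}

\begin{Lm}\label{lm-eps}
For $k$ large,
\begin{equation}\label{H}
|d_Au|\le C/\ep\qquad\mbox{and}\qquad 1/2\le|u|\le1\qquad\mbox{in }\B_{1-3\ep}(0).
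\end{equation}
Moreover, in any gauge given by {\rm(U)}, $B\in W^{2,2}_{loc}$ and $v\in W^{2,6}_{loc}$.
\end{Lm}

\begin{pf}{Lemma~\ref{lm-eps}}
By (\ref{y0}), for $k$ large (U) applies on $\B_{2\ep}(x)$ whenever $|x|<1-3\ep$. Dilate this ball to $\B_2(0)$. By (\ref{y0}) and the energy bound, the dilated fields satisfy
\[
\|B\|_{W^{1,2}}+\|d_Bv\|_{L^2}+\|1-|v|^2\|_{L^2}+\ep\|A\|_{L^2}=o(1),
\]
uniformly in $x$. Since $d^*B=0$, the system (\ref{EL}) gives
\[
|\Delta B|\le C\big(|B||\nabla B|+|B|^3+|d_Bv|+\ep|A|\big),\qquad|\Delta v|\le C\big(|B||\nabla v|+|B|^2+1\big).
\]
On successively smaller balls, $B$ is bounded in $W^{2,3/2}\subset W^{1,3}$ and then in $W^{2,2}\subset L^\infty$. Next $v$ is bounded in $W^{2,2}$ and then in $W^{2,6}\subset C^1$. So $d_Bv$ and $\nabla v$ are bounded on $\B_1(0)$. As $\|1-|v|^2\|_{L^2}=o(1)$, it follows that $|v|\to1$ uniformly there. This proves (\ref{H}). The same bootstrap, without uniform constants, proves the last statement.
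\end{pf}

\subsection{An Epiperimetric Inequality above the Scale $\sqrt\ep$}

\begin{Lm}\label{lm-epi}
There are $\delta_0>0$ and $R\ge2$, depending only on $\la$ and $\mu$, with the following property. Suppose that (\ref{H}) holds and that $\B_r(x)\Subset\B_{1-3\ep}(0)$. Then $Y(s):=\int_{\B_s(x)}e$ satisfies $Y(s)\le\frac23sY'(s)$ for almost every $s\in(R\sqrt\ep,r)$ such that $Y'(s)\le\delta_0$.
\end{Lm}

\begin{pf}{Lemma~\ref{lm-epi}}
{\bf Choice of the gauge.} Take a $W^{1,2}$ gauge on a slightly larger ball. By Lemma~\ref{lm-eps}, the Higgs field in this gauge is in $W^{2,2}$ and does not vanish. Its direction is carried to a nearby smooth map by (\ref{rot}), and a smooth map from a ball to $\Sp^2$ lifts through the fibration $g\mapsto\bi^g$. Hence, on $\B_r(x)$,
\[
(u,A)=(\rho\,\bi,B)^g,\qquad\rho=|u|,\qquad B,\,g\in W^{1,2}.
\]
For almost every $s$, the fields $B$ and $g$ restrict to $W^{1,2}$ fields on $\p\B_s(x)$. Fix such an $s$ and dilate $\B_s(x)$ to $\B$. With $h:=\sqrt\ep/s\in[\sqrt\ep,1/R]$, the energy density becomes
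\[
e=|A|^2+\mu y,\qquad y=\frac{|d_Au|^2}\ep+h^2|F_A|^2+\frac{\la}{2h^2\ep^2}(1-|u|^2)^2 ,
\]
and (\ref{H}) becomes $h^2|d_Au|^2\le C/\ep$. We have $I:=\int_{\p\B}e=Y'(s)\le\delta_0$, and we must show that $\int_\B e\le\frac23I$.

\medskip
\noindent{\bf Estimates on the sphere.} In this step all forms are restricted to $\p\B$, and $\|\cdot\|$ is the norm of $L^2(\p\B)$. Decompose
\[
B=\beta\,\bi+W,\qquad dg\,g^{-1}=\alpha\,\bi+\gamma,\qquad W,\gamma\perp\bi .
\]
A further gauge change by $\exp(\chi\bi)$, with $\chi\in W^{2,2}$ real, adds $d\chi$ to $\beta$. By Hodge decomposition on $\p\B$ we may therefore assume $\beta=\ast d\xi$ with $\xi\in W^{2,2}(\p\B)$.

Since $|d_B(\rho\bi)|^2=|d\rho|^2+4\rho^2|W|^2$, we have
\begin{equation}\label{W}
|W|^2\le C\ep\,e,\qquad h^2|W|^4\le Ce .
\end{equation}
By (\ref{gauge}) it follows that $\|\gamma\|^2\le CI$. The map $n:=\bi^g$ satisfies $|dn|=2|\gamma|$, so Lemma~\ref{lm-ext} provides an extension $\ti n:\B\to\Sp^2$. Applying (\ref{id}) and (\ref{par}) to the pair $(\bi,0)^g$ gives $d\alpha=\frac12n^*\om$. Let $\ti\xi$ be the harmonic extension of $\xi$. Stokes' formula on $\B_t(0)$, with $t\uparrow1$, yields
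\[
2\Big|\int_{\p\B}\alpha\cdot\beta\Big|=\Big|\int_{\p\B}\xi\,n^*\om\Big|=\Big|\int_\B d\ti\xi\wedge\ti n^*\om\Big|
\le\|d\ti\xi\|_{L^3(\B)}\|d\ti n\|_{L^3(\B)}^2\le CI\|\beta\|\le\frac12\|\beta\|^2+CI^2 .
\]
Also $|\int_{\p\B}\gamma\cdot W|\le C\sqrt\ep\,I\le ChI$. Expanding $\|dg\,g^{-1}+B\|^2\le I$, we find
\begin{equation}\label{split}
\|dg\|^2+\tfrac12\|B\|^2\le(1+C\delta_0+Ch)\,I .
\end{equation}
Next, $d\beta=\bi\cdot(F_B-W\wedge W)$, so $h^2\|d\beta\|^2\le CI$ by (\ref{W}). Since $\beta$ is co-closed, $\|\beta\|_{W^{1,2}}\le C\|d\beta\|$. Ladyzhenskaya's inequality then gives $h^2\int|\beta|^4\le Ch^2\|\beta\|^2\|d\beta\|^2\le CI^2$. Together with (\ref{W}), this shows that
\begin{equation}\label{B4}
h^2\int_{\p\B}|B|^4\le CI .
\end{equation}

\medskip
\noindent{\bf The competitor.} Let $\ti g$ be the extension of $g|_{\p\B}$ given by Lemma~\ref{lm-ext}. With $q(z):=z/|z|$ and $\zeta(z):=\big(1-(1-|z|)/h\big)_+$, define on $\B$
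\[
\ti B:=\zeta\ q^*B,\qquad1-\ti\rho:=\zeta\ (1-\rho\circ q),\qquad(\ti u,\ti A):=(\ti\rho\,\bi,\ti B)^{\ti g}.
\]
Both $\ti B$ and the density $\ti y$ of this pair vanish for $|z|<1-h$. In the remaining shell $|d\zeta|=1/h$, and
\[
F_{\ti B}=d\zeta\wedge q^*B+\zeta\,q^*F_B+(\zeta^2-\zeta)\,q^*(B\wedge B),\qquad
|d_{\ti B}(\ti\rho\bi)|^2\le C\Big(|d\rho|^2+|W|^2+\frac{(1-\rho)^2}{h^2}\Big)\circ q .
\]
Also $\rho\circ q\le\ti\rho\le1$. Thus $|\ti B|^2+\mu\ti y\le C\,(e+|B|^2+h^2|B|^4)\circ q$, where $B$ still denotes the restriction to $\p\B$. By (\ref{split}) and (\ref{B4}), $\int_\B(|\ti B|^2+\mu\ti y)\le ChI$. Using (\ref{gauge}), Lemma~\ref{lm-ext} and (\ref{split}), we conclude that
\[
\int_\B\ti e\le\big(\|d\ti g\|_{L^2(\B)}+\|\ti B\|_{L^2(\B)}\big)^2+ChI\le\Big(\frac12+C\sqrt{\delta_0}+C\sqrt h\Big)I\le\frac23I ,
\]
provided $\delta_0$ and $1/R$ are small.

It remains to justify the comparison, since the normal component of $\ti B$ may not match that of $B$. The form $Z:=\ti B-B$ on $\B$ has zero tangential trace. Its extension by zero therefore satisfies $Z\in L^6$ and $dZ\in L^2$. Let $Z_t$ be its mollification, and extend $\ti\rho,\ti g$ by $\rho,g$. The pairs $(\ti\rho\bi,B+Z_t)^{\ti g}$ are admissible and agree with $(u,A)$ outside a slightly larger ball. Their energies converge, because $Z_t\to Z$ in $L^4$ and $dZ_t\to dZ$ in $L^2$. Minimality gives $\int_\B e\le\int_\B\ti e$.
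\end{pf}

\subsection{The $\delta$-Regularity Theorem}

\begin{Th}\label{th-delta}
There is $\delta>0$, depending only on $\la$ and $\mu$, with the following property. Suppose that (\ref{H}) holds, that $\B_{2r}(x_0)\Subset\B_{1-3\ep}(0)$, that $r\ge2R\sqrt\ep$, and that $\int_{\B_{2r}(x_0)}e\le\delta r$. Then $(u,A)$ is smooth in $\B_r(x_0)$ and
\[
e+|F_A|\le Cr^{-2}\qquad\mbox{in }\B_{r/4}(x_0).
\]
\end{Th}

\begin{pf}{Theorem~\ref{th-delta}}
Let $\ell:=R\sqrt\ep$ and $x\in\ov\B_r(x_0)$. Lemmas~\ref{lm-epi} and~\ref{lm-ode} give
\begin{equation}\label{dec1}
\int_{\B_s(x)}e\le\delta\,s\,\sqrt{s/r}\qquad\mbox{for }\ell\le s\le r .
\end{equation}

\noindent{\bf Decay of $A$ below the scale $\sqrt\ep$.} By (\ref{dec1}), $\ell\int_{\B_{2\ell}(x)}|F_A|^2\le C\delta$. So (U) gives $(u,A)=(v,B)^g$ on $\B_{2\ell}(x)$. For $x'\in\B_\ell(x)$ and $s\le\ell$, H\"older's inequality yields
\begin{equation}\label{Bs}
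\int_{\B_s(x')}|B|^2\le Cs^2\|B\|^2_{L^6}\le C\delta s^2/\ell .
\end{equation}
Let $G(s):=\int_{\B_s(x')}|dg|^2$. By (\ref{gauge}), $G(\ell)\le C\delta\ell$. For almost every $s$ with $G'(s)\le\delta_0$, replace $g$ in $\B_s(x')$ by the extension $\ti g$ of Lemma~\ref{lm-ext}, keeping $(v,B)$ fixed. We may assume $\delta_0$ so small that $\int|d\ti g|^2\le\frac35sG'(s)$. The density $y$ does not change. Minimality and (\ref{gauge}) therefore give $\|dg\|_{L^2}\le\|d\ti g\|_{L^2}+2\|B\|_{L^2}$ on $\B_s(x')$, and so
\[
G(s)\le\tfrac23sG'(s)+C_0\,\delta s^2/\ell .
\]
For small $\delta$, Lemma~\ref{lm-ode} then applies to $G(s)+3C_0\delta s^2/\ell$. With (\ref{Bs}) we obtain
\begin{equation}\label{dec2}
\int_{\B_s(x')}\big(|dg|^2+|A|^2\big)\le C\delta\,s\,\sqrt{s/\ell}\qquad\mbox{for }0<s\le\ell .
\end{equation}

\noindent{\bf Smoothness.} By (\ref{dec2}) and Morrey's lemma, $g$ is H\"older continuous near $x$. The conditions $d^*A=d^*B=0$ give
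\[
-\Delta g=|dg|^2g+\sum_j[B_j,\p_jg\,g^{-1}]\,g ,
\]
and $B$ is locally bounded by Lemma~\ref{lm-eps}. A H\"older continuous weak solution of a system with $|\Delta g|\le\mathrm{const}\,(1+|dg|^2)$ is $C^{1,\alpha}$ \cite[Chapter VI]{Gi}. By (\ref{EL}) and Lemma~\ref{lm-eps}, $B$ and $v$ are then in $W^{2,6}_{loc}$. Schauder estimates now show that $g$, $B$ and $v$ are smooth. Thus $(u,A)$ is smooth near $\ov\B_r(x_0)$.

\medskip
\noindent{\bf The bound on $e$.} We have $|F_A|\le C\sqrt{e/\ep}$ and $|d_Au|\le C\sqrt{\ep e}$. By (\ref{H}), it follows that $|d_Au|^2\le C\min(e,\sqrt{e/\ep})$. So (\ref{boch}) gives
\[
-\Delta e\le CVe,\qquad V:=|A|^2+\min\big(e,\sqrt{e/\ep}\big)\le2e .
\]
Summing (\ref{dec1}) and (\ref{dec2}) over dyadic annuli and using the Cauchy-Schwarz inequality, we get
\[
\int_{\B_r(x)}\frac{V(z)\,dz}{|z-x|}\le\int_{\B_r(x)\setminus\B_\ell(x)}\frac{2e\,dz}{|z-x|}+\int_{\B_\ell(x)}\frac{|A|^2dz}{|z-x|}
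+\Big(\frac{4\pi\ell}\ep\int_{\B_\ell(x)}e\Big)^{1/2}\le C\sqrt\delta .
\]
Choose $x\in\B_r(x_0)$ maximizing $(r-|x-x_0|)^3e(x)$, and let $t:=(r-|x-x_0|)/2$. Then $e\le8e(x)$ on $\B_t(x)$, and the mean value inequality gives
\[
e(x)\le\frac C{t^3}\int_{\B_t(x)}e+C\int_{\B_t(x)}\frac{V(z)e(z)}{|z-x|}\,dz\le\frac{C\delta r}{t^3}+C\sqrt\delta\ e(x).
\]
For small $\delta$ this yields $t^3e(x)\le Cr$. Hence $e\le M:=Cr^{-2}$ in $\B_{r/2}(x_0)$.

\medskip
\noindent{\bf The bound on $F_A$.} Let $x\in\B_{r/4}(x_0)$ and $t=r/4$. On $\ov\B_t(x)$ we have $|F_A|^2\le M/(\mu\ep)$, and $(1-\mu\ep\Delta)|F_A|^2\le C_1M^2$ by (\ref{bochF}). The function
\[
z\longmapsto C_1M^2+\frac M{t^2}\Big(6+\frac{|z-x|^2}{\mu\ep}\Big)
\]
satisfies the reverse differential inequality and dominates $|F_A|^2$ on $\p\B_t(x)$. By the maximum principle, $|F_A|^2(x)\le C_1M^2+6M/t^2\le Cr^{-4}$.
\end{pf}

\section{Concentration Compactness in the Limit $\ep\to0$}

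\begin{pf}{Theorem~\ref{th-cc}}
Take the subsequence and the map $u^\infty$ of Theorem~\ref{th-en}. The condition $d^*A^k=0$ passes to the weak limit and gives $d^*(u^\infty\times du^\infty)=0$. This is the weak harmonic map equation. Passing to a further subsequence, $e_k\,dx^3$ converges to a finite measure $\nu$ on $\B$. By (\ref{y0}), $|A^k|^2dx^3$ has the same limit.

\medskip
\noindent{\bf Monotonicity.} Let $X\in C_c^\infty(\B,\R^3)$. For small $t$, pulling back by $\mathrm{id}+tX$ preserves $\E_\phi$. A change of variables shows that the derivative of $\int y_k$ at $t=0$ is bounded by $C\|\nabla X\|_\infty\int y_k$. By minimality and (\ref{y0}),
\[
\int_\B\Big(|A^k|^2\,\mathrm{div}X-2\sum_{i,j}A^k_i\cdot A^k_j\ \p_iX^j\Big)\longrightarrow0 .
\]
Let $\B_r(x)\Subset\B$ and $\tau:=|z-x|/r$. Take $X=\zeta(\tau)(z-x)$, where $\zeta$ is smooth, nonincreasing, equal to $1$ near $0$ and equal to $0$ on $[1,\infty)$. The integrand is then $(\zeta+\tau\zeta')|A^k|^2-2\tau\zeta'|A^k(\p_r)|^2$, which is at least $(\zeta+\tau\zeta')|A^k|^2$. Therefore
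\[
\frac d{dr}\Big(\frac1r\int\zeta(\tau)\,d\nu\Big)=-\frac1{r^2}\int(\zeta+\tau\zeta')\,d\nu\ge0 .
\]
Letting $\zeta\uparrow\mathbf 1_{[0,1)}$, we see that $\nu(\B_r(x))/r$ is nondecreasing in $r$. So the density $\Theta(x):=\lim_{r\to0}\nu(\B_r(x))/(2r)$ exists and is finite at every $x\in\B$. With $\delta$ from Theorem~\ref{th-delta}, define
\[
K:=\{x\in\B\ ;\ \Theta(x)\ge\delta/4\}.
\]

\noindent{\bf Convergence away from $K$.} If $x_0\in\B\setminus K$, then $\nu(\ov\B_{2r}(x_0))<\delta r$ for some small $r$. Theorem~\ref{th-delta} applies for all large $k$. Thus $A^k$ and $dA^k=F_{A^k}-A^k\wedge A^k$ are uniformly bounded in $\B_{r/4}(x_0)$. Since $d^*A^k=0$, the sequence $A^k$ is bounded in $W^{1,4}(\B_{r/8}(x_0))$. It therefore converges uniformly on this ball, to its weak limit $-\frac14[u^\infty,du^\infty]$.

On the same ball, $u^\infty$ is a Lipschitz harmonic map, hence smooth. Moreover $\nu=\frac14|du^\infty|^2dx^3$ there, so $\Theta=0$ near $x_0$. In particular $K$ is relatively closed.

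\medskip
\noindent{\bf Structure of $\nu$ on $K$.} The lower bound on the density implies $\Ha\res K\le C\delta^{-1}\nu$. So $\Ha(K)<\infty$, and $K$ is Lebesgue negligible. By the Lebesgue-Besicovitch differentiation theorem, $\nu\res K$ has density $\Theta\in(0,\infty)$ at $\nu$-almost every point of $K$. By (P), $\nu\res K=f\,\Ha\res K'$ for a countably rectifiable set $K'\subset K$. The bound $\Ha\res K\le C\delta^{-1}\nu$ shows that $\Ha(K\setminus K')=0$ and that $f>0$ almost everywhere. Thus $K$ is rectifiable and
\[
\nu=\tfrac14|du^\infty|^2\,dx^3+f\,\Ha\res K .
\]
Finally $f\in L^1(\Ha\res K)$, because $\nu$ is finite.
\end{pf}

\appendix
\section{Appendix}

\subsection{Sphere Valued Extensions of Maps with Small Energy}

The harmonic extension $H$ of a function $g\in W^{1,2}(\p\B)$ lies in $H^{3/2}(\B)\subset W^{1,3}(\B)$. It satisfies $\|dH\|_{L^3(\B)}\le C\|dg\|_{L^2(\p\B)}$, and $H(t\,\cdot)\to g$ in $W^{1,2}(\p\B)$ as $t\uparrow1$. The fact used below, that $H$ stays close to the target, is well known; see \cite{BN}.

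\begin{Lm}\label{lm-ext}
Let $m\in\{2,3\}$ and $g\in W^{1,2}(\p\B,\Sp^m)$. If $E:=\int_{\p\B}|dg|^2$ is smaller than a universal constant, then $\ti g:=H/|H|$ is an extension of $g$, smooth in $\B$, and
\[
\int_\B|d\ti g|^2\le\Big(\frac12+C\sqrt E\Big)E,\qquad\|d\ti g\|^2_{L^3(\B)}\le CE .
\]
\end{Lm}

\begin{pf}{Lemma~\ref{lm-ext}}
For a spherical harmonic of degree $l\ge1$, the ratio of the energy in $\B$ to the energy on $\p\B$ is $1/(l+1)$. Hence $\int_\B|dH|^2\le E/2$.

Let $x\in\B$ and $t=1-|x|$, so that $H(x)$ is the average of $H$ on $\B_t(x)$. The boundary of the convex set $U=\B\cap\B_{2t}(x)\supset\B_t(x)$ contains a portion $\Sigma$ of $\p\B$ of area at least $t^2/C$. The trace and Poincar\'e inequalities on $U$ give
\[
1-|H(x)|\le\frac1{|\Sigma|}\int_\Sigma|g-H(x)|\le\frac C{t^2}\int_U|dH|\le C\|dH\|_{L^3(\B)}\le C\sqrt E .
\]
Both claims now follow from $|d\ti g|\le|dH|/|H|$.
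\end{pf}

\subsection{A Differential Inequality}

\begin{Lm}\label{lm-ode}
Let $Y\ge0$ be absolutely continuous on $[s_0,r]$, where $s_0>0$. Suppose that $Y(s)\le\frac23sY'(s)$ for almost every $s$ such that $Y'(s)\le\delta_0$. If $Y(r)\le\delta_0r/2$, then $Y(s)\le(s/r)^{3/2}\,Y(r)$ on $[s_0,r]$.
\end{Lm}

\begin{pf}{Lemma~\ref{lm-ode}}
Let $[s_1,r]$ be the largest interval on which $Y(s)\le\frac23\delta_0s$. On this interval $Y\le\frac23sY'$ almost everywhere, whether or not $Y'\le\delta_0$. So $s^{-3/2}Y$ is nondecreasing there. In particular $Y(s_1)\le\delta_0s_1/2$, and continuity forces $s_1=s_0$.
\end{pf}

\end{document}
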